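\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

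\title[Restriction of $\FF$-head characters]{On the restriction of $\FF$-head characters to intermediate subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an $\FF$-projector of a finite solvable group $G$, where $\FF$ is any saturated formation. For every subgroup $U$ containing $\norm GH$, we construct a bijection between the $\FF$-head characters of $G$ and those of $U$ whose degree ratios are integers dividing $|G:U|$. If $Q_8$ is not involved in $G$, each character can moreover be sent to a constituent of its restriction. This last statement fails in general, even for Carter subgroups. We also find the intersection of the kernels of the $\FF$-head characters for every $\FF$, and we recognize Isaacs' head characters by a single congruence when the Carter subgroup is elementary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite solvable group. If $C$ is a Carter subgroup of $G$, I. M. Isaacs singled out in \cite{I22} a set of $|C/C'|$ irreducible characters of $G$, its \emph{head characters}. G. Navarro \cite{N22} then attached a set of \emph{$\FF'$-characters} to every saturated formation $\FF$, in such a way that Isaacs' count and the solvable case of the McKay conjecture become instances of one theorem.

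The restrictions of these characters were studied by M. J. Felipe, I. Gilabert and L. Sanus. They proved in Theorem A of \cite{FGS} that, for a head character $\chi$ and $N\nor G$, the restriction $\chi_{NC}$ contains a head character $\gamma$ of $NC$ such that $\chi(1)/\gamma(1)$ is an integer dividing $|G:NC|$. They obtained the same conclusion for the $\FF$-projectors when $\FF$ contains the class $\mathfrak N$ of nilpotent groups and $|G|$ is odd, and they showed that it can fail when $|G|$ is even.

Three restrictions are present here: on the subgroup, on the formation, and on the parity of $|G|$. We remove the first two, and we locate the obstruction behind the third in the quaternion group $Q_8$.

Let $H$ be an $\FF$-projector of $G$. We call $\chi\in\Irr(G)$ an \emph{$\FF$-head character} if there are an $H$-composition series $1=S_0\lhd\cdots\lhd S_n=G$ and characters $\theta_i\in\Irr(S_i)$, each lying under the next, such that $\theta_n=\chi$ and $\theta_i$ extends to $S_iH$ for all $i$. We write $\HH(G)$ for the set of these characters. This is the definition of \cite{FGS}, which we use for all saturated formations. If $\mathfrak N\subseteq\FF$, then $\HH(G)$ is the set of $\FF'$-characters \cite[Theorem 5.4]{FGS}. If $\FF$ is the class of $\pi$-groups, it is the set of irreducible characters of $\pi'$-degree (Corollary \ref{cons}).

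\begin{ThmA}
Let $\FF$ be a saturated formation, let $H$ be an $\FF$-projector of a finite solvable group $G$, and let $U$ be any subgroup with $\norm GH\le U\le G$. There is a bijection $\chi\mapsto\chi^*$ from $\HH(G)$ onto $\HH(U)$ with the following properties.
\begin{itemize}
\item[(a)] The degree $\chi^*(1)$ divides $\chi(1)$, and $\chi(1)/\chi^*(1)$ divides $|G:U|$.
\item[(b)] If $N\nor G$ and $N\le U$, then $\chi_N$ and $(\chi^*)_N$ have the same $H$-invariant irreducible constituents, and these form one $\norm GH$-orbit.
\item[(c)] If $Q_8$ is not involved in $G$, or if $U/\core_G(U)$ is nilpotent, then the bijection can be chosen so that, in addition, $\chi^*$ is a constituent of $\chi_U$ for every $\chi\in\HH(G)$.
\end{itemize}
\end{ThmA}

The second alternative in (c) holds for $U=NC$. So Theorem A contains Theorem A of \cite{FGS}, and turns it into a bijection. The first alternative covers all groups with abelian or dihedral Sylow $2$-subgroups. Even for groups of odd order it goes beyond Theorem 6.4 of \cite{FGS}, since $U$ and $\FF$ are arbitrary.

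One would like (c) to hold with no hypothesis at all, but this is false. In Example \ref{ex}, a group with Sylow $2$-subgroup $Q_8$ has a head character of degree $5$ whose restriction to a subgroup containing a Carter subgroup has irreducible constituents of degrees $2$ and $3$. For a suitable formation, the same restriction has no $\FF$-head constituent.

Some cases of (a) were known when $U$ is the smallest admissible subgroup. For $U=C$ it is due to Isaacs \cite{I22}, and for Sylow normalizers to A. Turull \cite{T} and N. Rizo \cite{Ri}. More recently, Navarro \cite{N25} and A. Arranz \cite{A} found bijections between the head characters and the linear characters of $C$ that respect fields of values and, in \cite{A}, the character theory above them. Those results do not deal with arbitrary intermediate subgroups or with constituents of restrictions.

Our second result follows from Theorem A by counting. It unifies Theorem B of \cite{FGS}, which is proved there for $\mathfrak N\subseteq\FF$, with the solvable case of Navarro's theorem on the kernels of characters of $p'$-degree \cite[Theorem C]{FGS}.

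\begin{ThmB}
Let $\FF$ be a saturated formation and $H$ an $\FF$-projector of a finite solvable group $G$. A normal subgroup $N$ of $G$ lies in the kernel of every $\FF$-head character if and only if $\norm NH\le H'$.
\end{ThmB}

For Carter subgroups, Example \ref{ex} leaves room for head constituents if we give up the condition on degrees. We find them whenever $C$ has at most one noncyclic Sylow subgroup, by describing the head characters through their values. The description that had been proposed in general, namely not vanishing on $C$, was refuted by E. Hou \cite{Ho}.

\begin{ThmC}
Let $G$ be a finite solvable group with Carter subgroup $C=\langle z\rangle\times R$, where $R$ is an $r$-group for a prime $r$ not dividing the order of $z$. Let $\mathfrak r$ be a maximal ideal of the ring of algebraic integers containing $r$.
\begin{itemize}
\item[(a)] A character $\chi\in\Irr(G)$ is a head character if and only if $\chi(z)\notin\mathfrak r$.
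\item[(b)] If $C\le U\le G$, then every head character of $G$ lies over a head character of $U$, and every head character of $U$ lies under one of $G$.
\end{itemize}
\end{ThmC}

We have not been able to decide whether Theorem C(b) holds for every Carter subgroup. By Theorems A and C, a counterexample must involve $Q_8$ and have a Carter subgroup with two noncyclic Sylow subgroups.

The reduction to fully ramified sections that we use goes back to Isaacs \cite{I73,I82} and E. C. Dade \cite{Da}. The main new ingredient is Theorem \ref{line}: in odd characteristic, a solvable group of symplectic transformations that does not involve $Q_8$ stabilizes a line in the Weil representation. For groups of odd order this is due to Isaacs \cite[Corollary 5.9]{I73}.

\section{Some facts on projectors}

From now on, $\FF$ is a saturated formation and $H$ is an $\FF$-projector of $G$. The following facts can be found in Chapters III and IV of \cite{DH}; see also Section 2 of \cite{FGS}.

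\begin{proposition}\label{basic}
Let $M,N\nor G$.
\begin{itemize}
\item[(a)] The $\FF$-projectors of $G$ are conjugate, and $H$ is an $\FF$-projector of every subgroup that contains it.
\item[(b)] $HN/N$ is an $\FF$-projector of $G/N$, with normalizer $\norm GHN/N$.
\item[(c)] $MN\cap H=(M\cap H)(N\cap H)$.
\item[(d)] If a prime $q$ divides $|H|$, then the group of order $q$ belongs to $\FF$.
\end{itemize}
\end{proposition}

By (a), $H$ is pronormal in $G$. Hence, if $\norm GH\le U$ and $H^g\le U$, then $g\in U$. In particular, such a subgroup $U$ is self-normalizing, and $H$ fixes exactly one of its right cosets.

The next lemma is modelled on Navarro's theorem on the number of Sylow subgroups in a subgroup \cite{N03}.

\begin{lemma}\label{index}
If $\norm GH\le U\le G$ and $H\le T\le G$, then $|T:T\cap U|$ divides $|G:U|$.
\end{lemma}

\begin{proof}
Hall systems of subgroups extend to Hall systems of the group \cite[I.4.16]{DH}, so some Hall system $\Sigma$ of $G$ reduces into both $T$ and $H$. It also reduces into some conjugate $U^g$, and then into $H^{gu}$ for some $u\in U^g$. A Hall system reduces into only one conjugate of a pronormal subgroup \cite[I.6.6]{DH}. Thus $gu\in\norm GH\le U$, and $U^g=U^{gu}=U$. If $Q$ is the Sylow $q$-subgroup in $\Sigma$, we obtain
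$$|T:T\cap U|_q\le|Q\cap T:Q\cap T\cap U|\le|Q:Q\cap U|=|G:U|_q\,.\qedhere$$
\end{proof}

\begin{lemma}\label{chain}
Let $U<G$ be self-normalizing, with $U/\core_G(U)$ nilpotent. Then $U$ lies in a maximal subgroup $W$ of $G$ such that $W/\core_G(W)$ is nilpotent.
\end{lemma}

\begin{proof}
Write $L=\core_G(U)$. Then $U/L$ is a proper Carter subgroup of $G/L$, so the nilpotent residual $K/L$ of $G/L$ is nontrivial and $G=KU$. Let $K/M$ be a chief factor of $G$ with $L\le M$, and put $W=MU$. Since $W/M$ is nilpotent and $G/M$ is not, $W$ is a proper supplement of $K/M$. It is therefore maximal.
\end{proof}

By an \emph{$H$-subgroup} we mean a subgroup of $G$ normalized by $H$. An \emph{$H$-composition factor} is a quotient $K/L$, where $K$ is an $H$-subgroup and $L$ is maximal among the proper normal $H$-subgroups of $K$. It is elementary abelian. We call it \emph{covered} if $K\le LH$. Otherwise $K\cap LH=L$, and we call it \emph{avoided}.

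\begin{lemma}\label{types}
\begin{itemize}
\item[(a)] If $K/L$ is avoided, then either $\cent{K/L}H=1$, or $H$ centralizes $K/L$ and $|K:L|$ is a prime not dividing $|H|$.
\item[(b)] If $N/A$ and $N/B$ are distinct $H$-composition factors and $D=A\cap B$, then $N/B$ is covered if and only if $A/D$ is covered.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\cent{K/L}H>1$, then $K/L$ has prime order $q$ and $KH/L=K/L\times HL/L$. If $q$ divided $|H|$, this group would lie in $\FF$ by Proposition \ref{basic}(d). But $HL/L$ is an $\FF$-projector of $KH/L$.

(b) If $A\le DH$, then $N=AB\le BH$. Conversely, if $N\le BH$, then Proposition \ref{basic}(c), applied in $NH$, gives $N=B(N\cap H)=B(A\cap H)$. Hence $A=D(A\cap H)$.
\end{proof}

\section{$\FF$-head characters}

In this section we show that the choice of series in the definition of $\HH(G)$ is immaterial. For $\mathfrak N\subseteq\FF$ this is Theorem 5.3 of \cite{FGS}, which follows \cite{I22}. In general we must also allow avoided factors that are centralized by $H$.

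Our notation for characters is that of \cite{Is}, and $K_\varphi$ is the stabilizer of $\varphi$ in $K$. If $N$ is an $H$-subgroup, we say that $\theta\in\Irr(N)$ is \emph{extendible} if it extends to $NH$. We need two known results.

\begin{lemma}[Corollary 4.2 of \cite{I84}]\label{res}
Let $X=KW$ with $K\nor X$ and $K\cap W=L$. If $\theta\in\Irr(K)$ is $X$-invariant and $\varphi=\theta_L$ is irreducible, then restriction is a bijection $\Irr(X\mid\theta)\to\Irr(W\mid\varphi)$.
\end{lemma}

\begin{thm}[Theorem 3.5 of \cite{N22}, applied to $KH$]\label{key}
Let $L\nor K$ be $H$-subgroups with $K/L$ abelian, $K\cap LH=L$ and $\cent{K/L}H=1$. Each $H$-invariant $\theta\in\Irr(K)$ lies over a unique $H$-invariant $\varphi\in\Irr(L)$, and each $H$-invariant $\varphi$ lies under a unique $H$-invariant $\theta$. In this situation, $\theta$ is extendible if and only if $\varphi$ is.
\end{thm}

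\begin{lemma}\label{cliff}
Let $L\nor K$ be $H$-subgroups, and let $\varphi\in\Irr(L)$ be $H$-invariant.
\begin{itemize}
\item[(a)] Every $H$-invariant $K$-conjugate of $\varphi$ is $\norm KH$-conjugate to $\varphi$.
\item[(b)] A character $\tau\in\Irr(K_\varphi\mid\varphi)$ is extendible if and only if $\tau^K$ is.
\end{itemize}
\end{lemma}

\begin{proof}
The stabilizer of $\varphi$ in $KH$ is $K_\varphi H$. If $x\in K$ and $\varphi^x$ is $H$-invariant, then $H$ and $H^{x^{-1}}$ are $\FF$-projectors of $K_\varphi H$. So $H^{x^{-1}}=H^y$ for some $y\in K_\varphi$. Then $yx\in\norm KH$ and $\varphi^{yx}=\varphi^x$, which proves (a).

The members of $\Irr(KH\mid\varphi)$ are the characters $\eta^{KH}$ with $\eta\in\Irr(K_\varphi H\mid\varphi)$, and $(\eta^{KH})_K=(\eta_{K_\varphi})^K$. By the Clifford correspondence, $\eta^{KH}$ extends $\tau^K$ exactly when $\eta$ extends $\tau$. This proves (b).
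\end{proof}

\begin{lemma}\label{factor}
Let $K/L$ be an $H$-composition factor.
\begin{itemize}
\item[(a)] If $K/L$ is covered and $\varphi\in\Irr(L)$ is extendible, then $\theta_L=\varphi$ for all $\theta\in\Irr(K\mid\varphi)$.
\item[(b)] If $K/L$ is avoided, then every $H$-invariant $\theta\in\Irr(K)$ lies over an $H$-invariant $\varphi\in\Irr(L)$. If $\theta$ is extendible, so is $\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), $\varphi$ extends to $K\le LH$, and Gallagher's theorem applies. In (b), by Theorem \ref{key} and Lemma \ref{types}, we may assume that $H$ centralizes $K/L$ and that $|K:L|=q$ is a prime not dividing $|H|$. If $\theta_L$ is irreducible, we use Lemma \ref{res}. Otherwise $K/L$ permutes the $q$ constituents of $\theta_L$ regularly. The action of $H$ on them commutes with this one, so it is given by a homomorphism from $H$ to a group of order $q$, and is trivial. Now Lemma \ref{cliff}(b) applies.
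\end{proof}

We define $\HH(N)$ for all $H$-subgroups $N$ by recursion. The set $\HH(1)$ consists of the trivial character. For $N>1$, a character $\theta\in\Irr(N)$ belongs to $\HH(N)$ if it is extendible and lies over a member of $\HH(L)$ for some $H$-composition factor $N/L$. When $H\le N$, this is the set of $\FF$-head characters of $N$. Note that $\HH(N)$ is stable under every element that normalizes both $N$ and $H$. By Lemma \ref{cliff}(a), we have the following.
\begin{itemize}
\item[$(\dagger)$] Let $D\nor N$ be $H$-subgroups. If $\theta\in\Irr(N)$ lies over a member of $\HH(D)$, then all $H$-invariant irreducible constituents of $\theta_D$ belong to $\HH(D)$.
\end{itemize}

\begin{lemma}\label{up}
Let $D\nor N$ be $H$-subgroups with $N/D$ abelian. If $\theta\in\Irr(N)$ is extendible and lies over $\delta\in\HH(D)$, then $\theta\in\HH(N)$.
\end{lemma}

\begin{proof}
Let $Z=N\cap DH$. All $H$-composition factors between $Z$ and $N$ are avoided. By Lemma \ref{factor}(b), there is a chain of extendible characters going down from $\theta$ to some $\zeta\in\Irr(Z)$, and it suffices to see that $\zeta\in\HH(Z)$.

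The group $Z\le DH$ fixes $\delta$. As $N/D$ is abelian, it fixes all $N$-conjugates of $\delta$. So $\zeta_D$ is a multiple of a single character $\delta'$, which is $H$-invariant, and $\delta'\in\HH(D)$ by $(\dagger)$. Since $\delta'$ extends to $Z$, Gallagher's theorem gives $\zeta_D=\delta'$. The restrictions of $\zeta$ to the $H$-subgroups between $D$ and $Z$ are then irreducible and extendible. Hence $\zeta\in\HH(Z)$.
\end{proof}

\begin{proposition}\label{down}
If $B\nor N$ are $H$-subgroups, then every $\theta\in\HH(N)$ lies over a member of $\HH(B)$.
\end{proposition}

\begin{proof}
We use induction on $|N|$, so we may assume that $N/B$ is an $H$-composition factor. By definition, $\theta$ lies over some $\alpha\in\HH(A)$, where $N/A$ is an $H$-composition factor. We may assume that $A\ne B$. Then $N/D$ is abelian for $D=A\cap B$, and by induction $\alpha$ lies over some $\delta\in\HH(D)$.

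Suppose first that $N/B$ is avoided. Then $\theta$ lies over an extendible $\beta\in\Irr(B)$. We claim that $\beta_D$ has an $H$-invariant constituent. If $B/D$ is avoided, this is Lemma \ref{factor}(b). If it is covered, then $B$ fixes $\delta$ and all its $N$-conjugates, so $\beta_D$ is homogeneous and the claim is clear. By $(\dagger)$ this constituent lies in $\HH(D)$, and so $\beta\in\HH(B)$.

Suppose now that $N/B$ is covered. So is $A/D$, by Lemma \ref{types}(b), and hence $\alpha_D=\delta$. It is enough to prove that $\theta_B$ is irreducible, for then it is extendible and lies over $\delta$. There are three cases.

\textbf{(1)} If $N/A$ is covered, then $\theta_A=\alpha$, and $\theta_D=\delta$ is irreducible.

\textbf{(2)} If $|N:A|$ is a prime not dividing $|H|$, then $\theta(1)/\delta(1)=\theta(1)/\alpha(1)$ is coprime to $|N:B|$, which divides $|H|$. Let $\beta\in\Irr(B)$ lie between $\delta$ and $\theta$. Then $\theta(1)/\beta(1)$ divides both numbers, so $\theta_B=\beta$.

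\textbf{(3)} In the remaining case, Theorem \ref{key} applies to $N/A$ and to $B/D$, by Lemma \ref{types}. Let $\beta$ be the $H$-invariant character of $B$ over $\delta$. It extends to $BH=NH$, so it has an $H$-invariant extension $\hat\beta$ to $N$. Let $\alpha'$ be the $H$-invariant constituent of $\hat\beta_A$. It lies over a conjugate of $\delta$, and all such conjugates extend to $A$. Thus $\alpha'_D$ is irreducible. Being an $H$-invariant constituent of $\beta_D$, it equals $\delta$. Therefore $\alpha=\alpha'\mu$ for a unique linear character $\mu$ of $A/D\cong N/B$, which must be $H$-invariant. Now $\hat\beta\mu$ is $H$-invariant and lies over $\alpha$. Hence $\theta=\hat\beta\mu$, and $\theta_B=\beta$.
\end{proof}

For $N\nor G$ and $\theta\in\Irr(N)$, we write $\HH(G\mid\theta)=\HH(G)\cap\Irr(G\mid\theta)$.

\begin{corollary}\label{crit}
Let $N=N_0\le\cdots\le N_k=G$ be normal subgroups of $G$ with abelian factors, and let $\theta\in\HH(N)$. Then $\chi\in\HH(G\mid\theta)$ if and only if there are extendible characters $\theta_i\in\Irr(N_i)$, each lying under the next, with $\theta_0=\theta$ and $\theta_k=\chi$.
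\end{corollary}

\begin{proof}
The condition is sufficient by Lemma \ref{up}. Conversely, Proposition \ref{down} gives such a chain starting at some member of $\HH(N)$. By Lemma \ref{cliff}(a), an $\norm GH$-conjugate of the chain starts at $\theta$.
\end{proof}

\begin{corollary}\label{cons}
Let $N\nor G$ and $\theta\in\HH(N)$.
\begin{itemize}
\item[(a)] Induction is a bijection $\HH(G_\theta\mid\theta)\to\HH(G\mid\theta)$.
\item[(b)] The linear characters of $G/N$ permute $\HH(G\mid\theta)$ by multiplication.
\item[(c)] $\HH(G\mid 1_N)=\HH(G/N)$.
\item[(d)] If $H\nor G$, then $\HH(G)=\Irr(G/H')$.
\item[(e)] If $\FF$ is the class of $\pi$-groups, then $\HH(G)$ consists of the irreducible characters of $\pi'$-degree.
\end{itemize}
\end{corollary}

\begin{proof}
Take a series as in Corollary \ref{crit}. The Clifford correspondences $\Irr(N_i\cap G_\theta\mid\theta)\to\Irr(N_i\mid\theta)$ respect the relation of lying over, and they respect extendibility by Lemma \ref{cliff}(b). This gives (a). Parts (b) and (c) are immediate from Corollary \ref{crit}.

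By Lemma \ref{factor}(a), $\HH(H)$ is the set of linear characters of $H$. Every irreducible character of a subgroup containing $H$ is extendible, so (d) follows from Proposition \ref{down} and Corollary \ref{crit}.

In (e), covered factors are $\pi$-groups and avoided factors are $\pi'$-groups. So the members of $\HH(G)$ have $\pi'$-degree, by Lemma \ref{factor}(a). Conversely, let $K/L$ be an $H$-composition factor and let $\eta\in\Irr(K)$ be extendible of $\pi'$-degree. Then $\eta$ lies over an extendible character of $L$: this is $\eta_L$ if $K/L$ is covered, and it is given by Lemma \ref{factor}(b) otherwise. Induction completes the proof.
\end{proof}

\section{Groups not involving $Q_8$}

We begin with an argument of a classical kind, which excludes ramification at the prime $2$.

\begin{lemma}\label{odd}
Let $\Gamma$ be a solvable group not involving $Q_8$, and let $1=N_0<\cdots<N_k=N$ be the initial part of a chief series of $\Gamma$. Suppose that $\varphi\in\Irr(N)$ is homogeneous on each $N_i$, and that every $\Gamma$-conjugate of $\varphi$ is a Galois conjugate of $\varphi$. Then $\varphi(1)$ is odd.
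\end{lemma}

\begin{proof}
Let $\varphi_i$ be the irreducible constituent of $\varphi_{N_i}$, and suppose that $\varphi_i(1)$ is odd and $\varphi_{i+1}(1)$ is even. Then $N_{i+1}/N_i$ is a $2$-group, and $\varphi_i$ is invariant in $N_{i+1}$ but does not extend to it. By Theorem 6.25 of \cite{Is}, the same holds for $\lambda=\det\varphi_i$. The $\Gamma$-conjugates of $\lambda$ are Galois conjugates, so $\ker\lambda\nor\Gamma$.

We work modulo $\ker\lambda$. Then $N_i$ is cyclic and central in $N_{i+1}$, which is nilpotent and nonabelian. Let $E$ be the Sylow $2$-subgroup of $N_{i+1}$ and let $Z=E\cap N_i$. As $E/Z$ is a chief factor of $\Gamma$, we have $Z=\zent E$, $|E'|=2$ and $|E:Z|\ge4$.

If $|Z|=2$, then $E$ is extraspecial. It is not $D_8$, which has a characteristic subgroup of order $4$, so it contains $Q_8$. If $|Z|\ge4$, then $xZ\mapsto x^2Z^2$ is a homomorphism $E/Z\to Z/Z^2$. Its kernel is $\Gamma$-invariant of index at most $2$, and hence is $E/Z$. So each coset of $Z$ contains an element whose square is the involution of $Z$. Two such elements that do not commute generate $Q_8$. Both cases contradict the hypothesis.
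\end{proof}

\begin{corollary}\label{oddram}
Suppose that $G$ does not involve $Q_8$, and let $K/L$ be a chief factor of $G$. If a $G$-invariant $\varphi\in\Irr(L)$ is fully ramified with respect to $K/L$, then $|K:L|$ is odd.
\end{corollary}

\begin{proof}
We use induction on $|G|$. Let $\theta$ be the irreducible character of $K$ over $\varphi$. It is $G$-invariant, and $\theta(1)=|K:L|^{1/2}\varphi(1)$. Suppose that $N\nor G$ is contained in $L$ and that $\varphi_N$ has an irreducible constituent $\delta$ with $T=G_\delta<G$. Then $G=LT$, so $(K\cap T)/(L\cap T)\cong K/L$ is a chief factor of $T$. The Clifford correspondents of $\theta$ and $\varphi$ over $\delta$ are $T$-invariant, lie one over the other, and have degree ratio $|K:L|^{1/2}$. So induction applies to $T$. If there is no such $N$, then $\theta(1)$ is odd by Lemma \ref{odd}.
\end{proof}

In the rest of this section, $p$ is an odd prime and $V$ is a finite $\F_p$-space with a nondegenerate alternating form. Let $X_V$ be the irreducible module of the Heisenberg group $V\times\F_p$ with a fixed nontrivial central character. Let $\omega$ be the Weil representation of $\Sp(V)$ on $X_V$, and $\psi$ its character. We use the following standard properties (see \cite{Ge}). A \emph{Lagrangian} is a subspace $A$ with $A=A^\perp$.

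\begin{itemize}
\item[(W1)] If $I$ is totally isotropic, then its stabilizer leaves invariant a copy of $X_{I^\perp/I}$ in $X_V$. Up to scalars, it acts there through the Weil representation of $\Sp(I^\perp/I)$.
\item[(W2)] If $V=V_1\perp\cdots\perp V_n$, then $X_V=\bigotimes X_{V_i}$. Up to scalars, an element $g$ permuting the $V_i$ acts as the tensor product of the induced maps $X_{V_i}\to X_{gV_i}$.
\item[(W3)] Let $A$ and $A'$ be complementary Lagrangians. For $g$ stabilizing $A$, let $\delta(g)=\pm1$ be the Legendre symbol of its determinant on $A$. There are an invariant inner product on $X_V$ and an orthonormal basis $\{e_x\}_{x\in A'}$ such that $\omega(g)e_0=\delta(g)e_0$ if $g$ stabilizes $A$, and $\omega(g)e_x=\delta(g)e_{gx}$ if $g$ also stabilizes $A'$.
\item[(W4)] For every $g\in\Sp(V)$ we have $\langle\omega(g)e_0,e_0\rangle=\pm\gamma^{-k}$ for some $k\ge0$, where $\gamma$ is the quadratic Gauss sum, with $\gamma^2=\pm p$.
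\end{itemize}
Property (W4) follows from (W3) and the Bruhat decomposition with respect to the stabilizer of $A$. Indeed, the usual double coset representatives act as Fourier transforms in $k$ of the variables, multiplied by $\pm\gamma^{-k}$.

The averaging in the next proof is the one familiar from Scott modules.

\begin{lemma}\label{avg}
Let $N\nor\Gamma\le\Sp(V)$ with $\Gamma/N$ cyclic. If a Sylow $2$-subgroup $S$ of $N$ stabilizes a Lagrangian $A$, then $\Gamma$ stabilizes a line in $X_V$.
\end{lemma}

\begin{proof}
The number of Lagrangian complements of $A$ is a power of $p$, so $S$ stabilizes one of them, say $A'$. By (W3), $\psi(s)=\delta(s)|\cent{A'}s|$ for $s\in S$. Thus $\delta(s)$ is the sign of $\psi(s)$, and $\delta$ takes equal values on $N$-conjugate elements of $S$. By the focal subgroup theorem, $\delta_S$ extends to a linear character $\lambda$ of $N$ with $\lambda^2=1$. On the $2$-elements of $N$ it is the sign of $\psi$, so $\lambda$ is $\Gamma$-invariant.

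Let $v=\sum_t\lambda(t)\omega(t)e_0$, where $t$ runs over a left transversal of $S$ in $N$. Then $\omega(n)v=\lambda(n)v$ for all $n\in N$. By (W4), $\langle v,e_0\rangle$ is the sum of an odd number of terms $\pm\gamma^{-k}$. We have $\gamma\equiv1$ modulo any maximal ideal of the algebraic integers that contains $2$, so this sum is not zero. Hence the $\lambda$-eigenspace of $N$ is nonzero. It is $\Gamma$-stable, and an eigenvector in it for a generator of $\Gamma$ modulo $N$ spans the required line.
\end{proof}

\begin{lemma}\label{lagr}
Let $S\le\Sp(V)$ be a $2$-group not involving $Q_8$. If every simple $\F_pS$-module has even multiplicity in $V$, then $S$ stabilizes a Lagrangian.
\end{lemma}

\begin{proof}
Let $I$ be a maximal totally isotropic submodule, and suppose that $V_0=I^\perp/I$ is not zero. Every simple submodule $Y$ of $V_0$ is nondegenerate, and so self-dual. Since $V\cong I\oplus I^*\oplus V_0$, the multiplicity of $Y$ in $V_0$ is even. Thus $V_0$ contains an orthogonal sum of two copies of $Y$. Write their forms as $b(x,y)$ and $b(cx,y)$, where $c$ is a nonzero element of the field $F=\End_S(Y)$, fixed by the adjoint map $a\mapsto\bar a$ of $b$.

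If this map is not the identity on $F$, then $a\bar a=-c$ has a solution. The submodule $\{(ay,y)\mid y\in Y\}$ is then totally isotropic, against the choice of $I$. So $b$ is the trace of an invariant alternating $F$-bilinear form on the absolutely simple $FS$-module $Y$. As $p$ does not divide $2|S|$, the corresponding $\chi\in\Irr(S)$ has Frobenius--Schur indicator $-1$.

This forces $S$ to involve $Q_8$, by an argument of Roquette \cite{Ro} that we recall. We may assume that $\chi$ is faithful. If $S$ has a normal four-subgroup, it is not central. Then $\chi$ is induced from a Clifford correspondent in a proper subgroup, which is real-valued and again has indicator $-1$, and we use induction. Otherwise $S$ is cyclic, dihedral, semidihedral or generalized quaternion, and only the last type has characters of indicator $-1$.
\end{proof}

\begin{thm}\label{line}
If $\Gamma\le\Sp(V)$ is solvable and does not involve $Q_8$, then $\Gamma$ stabilizes a line in $X_V$.
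\end{thm}

\begin{proof}
We use induction on $\dim V$, and assume that $V\ne0$.

\medskip
\textbf{Step 1.} \emph{We may assume that $V$ is simple and that $V_N$ is homogeneous for all $N\nor\Gamma$.}

By (W1), we may assume that $V$ has no nonzero totally isotropic submodule. Suppose that $\Gamma$ permutes the summands of a proper orthogonal decomposition. For one summand $V_i$ in each orbit, choose by induction a line in $X_{V_i}$ fixed by the stabilizer of $V_i$, and transport it along the orbit. By (W2), the tensor product of these lines is $\Gamma$-stable. So we may assume that there is no such decomposition. In particular, $V$ is simple.

Each homogeneous component of $V_N$ is orthogonal to all components except the one of dual type. The sums of dual components thus form an orthogonal decomposition permuted by $\Gamma$. Hence, if $V_N$ is not homogeneous, it has exactly two components, and both are Lagrangians. Their stabilizer has index $2$ in $\Gamma$, and Lemma \ref{avg} applies.

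\medskip
\textbf{Step 2.} \emph{The structure of $V$.}

Since $p$ is odd, each irreducible $p$-Brauer character of a solvable group has a unique $p$-rational irreducible lift, and the irreducible constituents of this lift on normal subgroups are again such lifts \cite{I74}. Let $\chi\in\Irr(\Gamma)$ be the lift of an absolutely simple constituent of $V$. Let $\sigma$ be the Galois automorphism that raises $p'$-roots of unity to the $p$th power and fixes $p$-power roots of unity. By Step 1, the irreducible constituents of $\chi_N$ are $\langle\sigma\rangle$-conjugate, for each $N\nor\Gamma$.

Choose $\Gamma_0\nor\Gamma$ maximal such that an irreducible constituent $\varphi$ of $\chi_{\Gamma_0}$ is homogeneous on all terms of some $\Gamma$-chief series $1=N_0<\cdots<N_k=\Gamma_0$. The $\Gamma$-conjugates of $\varphi$ are Galois conjugates, so the stabilizer of $\varphi$ is normal in $\Gamma$. By maximality it is $\Gamma_0$, and $\chi=\varphi^\Gamma$. By Lemma \ref{odd}, $m=\varphi(1)$ is odd.

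The Brauer character of $V$ is the sum of the distinct $\langle\sigma\rangle$-conjugates of $\chi$. On $\Gamma_0$ it is therefore the sum of the distinct $\langle\sigma\rangle$-conjugates of $\varphi$. So $V$ is a simple $\F_p\Gamma_0$-module, $\K=\End_{\Gamma_0}(V)$ is a field, and $V$ is a $\K\Gamma_0$-module of dimension $m$ with Brauer character $\varphi$. Conjugation embeds $\Gamma/\Gamma_0$ in $\operatorname{Gal}(\K/\F_p)$, so $\Gamma/\Gamma_0$ is cyclic. As $m$ is odd, $V$ has no nondegenerate alternating $\K$-bilinear form, and so the adjoint map is not the identity on $\K$. Hence $|\K|=q^2$ for some $q=p^f$, the adjoint map is $a\mapsto a^q$, and $\bar\varphi=\varphi^{\sigma^f}$.

\medskip
\textbf{Step 3.} \emph{We have $\varphi=\nu\alpha$, where $\nu$ is linear of $2$-power order and $\alpha$ is rational-valued on $2$-elements.}

This is Gajendragadkar's factorization into $2$-special and $2'$-special characters, which we verify directly. As $m$ is odd, there is a unique linear $\nu$ of $2$-power order such that $\alpha=\nu^{-1}\varphi$ has odd determinantal order. The irreducible constituent $\alpha_i$ of $\alpha_{N_i}$ then has odd degree and odd determinantal order. Let $\tau$ be an automorphism of the $|\Gamma|$th cyclotomic field that fixes the roots of unity of odd order. Its order $t$ is a power of $2$. It suffices to show, by induction on $i$, that $\tau$ fixes $\alpha_i$.

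Assume that $\tau$ fixes $\alpha_i$. If $N_{i+1}/N_i$ is a $2$-group, then $\alpha_{i+1}$ is the unique extension of $\alpha_i$ with odd determinantal order, so $\tau$ fixes it. Otherwise $N_{i+1}/N_i$ is abelian of odd order, and $\alpha_{i+1}^\tau=\mu\alpha_{i+1}$ for some $\mu\in\Irr(N_{i+1}/N_i)$. Iterating, $\mu^t\alpha_{i+1}=\alpha_{i+1}$. Since $\mu$ is a power of $\mu^t$, we again get $\alpha_{i+1}^\tau=\alpha_{i+1}$.

\medskip
\textbf{Step 4.} \emph{Conclusion.}

By the uniqueness of $\nu$, its $\Gamma$-conjugates are Galois conjugates, and $\nu^q=\nu^{-1}$. Put $N=\Gamma_0$ if $\nu^2=1$, and $N=\ker\nu$ otherwise. Then $N\nor\Gamma$, and $\varphi$ is rational-valued on a Sylow $2$-subgroup $P$ of $N$. The $\F_pP$-module $V$ has Brauer character $2f\varphi_P$, and $\varphi_P$ is afforded by an $\F_pP$-module. So $P$ stabilizes a Lagrangian, by Lemma \ref{lagr}. In view of Lemma \ref{avg}, it only remains to prove that $\Gamma/N$ is cyclic.

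This is clear if $\nu^2=1$. Assume that $\nu$ has order at least $4$. Then $4$ divides $q+1$, so $f$ is odd. If $|\Gamma:\Gamma_0|$ is odd, then the cyclic $2$-group $\Gamma_0/N$ is central in $\Gamma/N$, and $\Gamma/N$ is cyclic. We suppose that $|\Gamma:\Gamma_0|$ is even and reach a contradiction.

Let $S$ be a Sylow $2$-subgroup of $\Gamma$. Then $S_0=S\cap\Gamma_0$ has index $2$ in $S$, and any $s\in S\setminus S_0$ acts on $\K$ as $a\mapsto a^q$. Hence $\nu^s=\nu^{-1}$ and $\alpha^s=\bar\alpha$. The character $\alpha_{S_0}$ has odd degree and is fixed by $s$ and by complex conjugation. So it has a linear constituent $\varepsilon$ of odd multiplicity that is fixed by both. The linear character $\mu=\nu_{S_0}\varepsilon$ has order at least $4$, and $\mu^s=\mu^{-1}=\mu^q$.

View $\mu$ as a homomorphism $S_0\to\K^\times$, and let $V_1$ be its eigenspace in $V$. Its dimension over $\K$ is odd. It is $s$-stable because $\mu^s=\mu^q$, and it is nondegenerate because $\mu^q=\mu^{-1}$. The element $s^2$ acts on $V_1$ as the scalar $\mu(s^2)=\mu^s(s^2)=\mu(s^2)^{-1}$, which is $\pm1$.

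If this scalar is $1$, then $s$ is a semilinear involution of $V_1$. Its fixed space has odd dimension $f\dim_\K V_1$ over $\F_p$. But this space is nondegenerate, being orthogonal to the $(-1)$-eigenspace of $s$, and that is impossible. So $s^2$ acts as $-1$. If $x\in S_0$ is such that $\mu(x)$ has order $4$, then $\langle x,s\rangle$ induces $Q_8$ on $V_1$. This is the desired contradiction.
\end{proof}

\section{Maximal subgroups}

We shall use two further known results.

\begin{thm}[Dade \cite{Da}; see also \cite{I82}]\label{dade}
Let a solvable group $A$ act on an extraspecial $p$-group $E$, centralizing $\zent E$. If $A$ has a normal $p'$-subgroup with no nontrivial fixed points on $E/\zent E$, then every faithful irreducible character of $E$ extends to $E\rtimes A$.
\end{thm}

\begin{thm}[Navarro and Tiep; Theorem 3.5 of \cite{FGS}]\label{nt}
Let $K/L$ be an abelian normal section of a solvable group $X$, complemented by a self-normalizing nilpotent subgroup $W/L$ of $X/L$. If $\chi\in\Irr(X)$ restricts irreducibly to $K$ and lies over a $W$-invariant $\varphi\in\Irr(L)$, then some irreducible constituent of $\chi_W$ extends $\varphi$.
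\end{thm}

In this section, $U$ is a maximal subgroup of $G$ containing $\norm GH$, and $L=\core_G(U)$. Let $V=K/L$ be the unique minimal normal subgroup of $G/L$, a $p$-group for some prime $p$. The group $\bar U=U/L$ is nontrivial, complements $V$, and acts faithfully and irreducibly on it. All complements of $V$ in $G/L$ are conjugate. A minimal normal subgroup $Q$ of $\bar U$ is a $p'$-group with $\cent VQ=1$. Finally, $K\cap\norm GHL=L$, so $\cent VH=1$ and Theorem \ref{key} applies to $K/L$.

The first assertion below is the correspondence of Isaacs and Dade \cite{I82}. We include its construction because we need to identify $\Psi$.

\begin{proposition}\label{sharp}
Let $\varphi\in\Irr(L)$ be $G$-invariant. There are a $G$-invariant $\theta\in\Irr(K\mid\varphi)$, a character $\Psi$ of $\bar U$, and bijections $\xi\mapsto\xi^\sharp$ from $\Irr(W\mid\varphi)$ onto $\Irr(KW\mid\theta)$ for all $L\le W\le U$, such that $(\xi^\sharp)_W=\Psi_W\xi$ and the additive extensions of these maps commute with restriction. Moreover:
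\begin{itemize}
\item[(a)] either $\Psi=1$ or $\Psi(1)^2=|G:U|$;
\item[(b)] if $\bar U$ is nilpotent and $\Psi\ne1$, then $|\Psi(u)|^2=|\cent Vu|$ for all $u\in\bar U$;
\item[(c)] if $\bar U$ is nilpotent or $G$ does not involve $Q_8$, then $\Psi$ has a linear constituent.
\end{itemize}
\end{proposition}

\begin{proof}
Either $\varphi$ extends to $K$ or it is fully ramified with respect to $K/L$ \cite[Problem 6.12]{Is}. In the first case $\Irr(V)$ permutes the extensions regularly. By Glauberman's lemma exactly one of them, say $\theta$, is $Q$-invariant, and so $\theta$ is $G$-invariant. We take $\Psi=1$ and the inverses of the bijections in Lemma \ref{res}.

Now let $\varphi$ be fully ramified, and let $\theta$ be the character over it. If $G$ does not involve $Q_8$, then $p$ is odd by Corollary \ref{oddram}, and $\bar U$ does not involve $Q_8$. We use only these two consequences of that hypothesis. We may therefore replace $(G,L,\varphi)$ by an isomorphic character triple in which $L$ is central and $\varphi$ is faithful \cite[Theorem 11.28]{Is}. Then $\zent K=L$, $|K'|=p$, and $\bar U$ acts on $K$.

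Let $E/K'=[K/K',Q]$. By coprime action, $K/K'=E/K'\times L/K'$. So $E$ is an extraspecial normal subgroup of $G$ with $K=EL$ and $E\cap U=\zent E$. By Theorem \ref{dade}, some representation $\rho$ of $E\rtimes\bar U$ extends one that affords $\theta_E$. Let $\Psi$ be the character of $\rho$ on $\bar U$. Then (a) holds.

If $\mathcal Y$ is a representation of $W$ on which $L$ acts through $\varphi$, then
$$ew\longmapsto\rho(e)\rho(wL)\otimes\mathcal Y(w)\qquad(e\in E,\ w\in W)$$
is a well-defined representation of $KW=EW$. Conversely, every representation of $KW$ whose restriction to $K$ is a multiple of $\theta$ has this form, where $\mathcal Y$ is the action on the space of $E$-homomorphisms from $\rho$. These constructions are mutually inverse up to similarity, and they commute with direct sums and restriction. They give the required bijections.

Suppose that $\bar U$ is nilpotent. Then it is a $p'$-group. The matrices $\rho(e)$, for $e$ in a transversal of $\zent E$ in $E$, form a basis of the full matrix algebra. Each coset fixed by $u\in\bar U$ consists of $u$-fixed elements, by coprimeness. Taking the trace of conjugation by $\rho(u)$ gives (b). Theorem \ref{nt}, applied to $E\rtimes\bar U$ and its subgroup $\zent E\times\bar U$, shows that $\Psi$ has a linear constituent.

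Finally, suppose that $p$ is odd and that $\bar U$ does not involve $Q_8$. The elements of $E$ of order at most $p$ form a $\bar U$-invariant subgroup of index at most $p$ containing $\zent E$, so $E$ has exponent $p$. Thus $E$ is the Heisenberg group of $V$, and its automorphisms that centralize $\zent E$ form the group $V\rtimes\Sp(V)$. As the complements of $V$ in $V\rtimes\bar U$ are conjugate, we may assume that $\bar U$ acts on $E$ as a subgroup of $\Sp(V)$. Then $\Psi$ is the product of $\psi_{\bar U}$ and a linear character, and (c) follows from Theorem \ref{line}.
\end{proof}

\begin{corollary}\label{sharphead}
If $\varphi\in\HH(L)$ is $G$-invariant, then $\xi\mapsto\xi^\sharp$ maps $\HH(U\mid\varphi)$ onto $\HH(G\mid\varphi)$.
\end{corollary}

\begin{proof}
By Theorem \ref{key}, $\theta$ is extendible and is the only $H$-invariant character of $K$ over $\varphi$. So $\theta\in\HH(K)$ by Lemma \ref{up}, and $\HH(G\mid\varphi)=\HH(G\mid\theta)$ by Proposition \ref{down}. Let $L=L_0\le\cdots\le L_k=U$ be a normal series of $U$ with abelian factors. The subgroups $KL_i$ form such a series of $G$. The maps $\sharp$ commute with restriction, so they respect the relation of lying over, and $\xi\in\Irr(L_i\mid\varphi)$ extends to $L_iH$ if and only if $\xi^\sharp$ extends to $KL_iH$. Now apply Corollary \ref{crit} to both series.
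\end{proof}

\section{Theorem A}

\begin{proof}[Proof of Theorem A]
We use induction on $|G|$. For $U=G$ we take the identity, using Proposition \ref{down} and Lemma \ref{cliff}(a) for (b). So assume that $U<G$.

Let $W$ be a maximal subgroup of $G$ containing $U$. If $U/\core_G(U)$ is nilpotent, we choose $W$ as in Lemma \ref{chain}. Each hypothesis in (c) is then inherited by the pairs $(G,W)$ and $(W,U)$. The theorem holds for $(W,U)$ by induction, and its conclusions are preserved under composition. Thus we may assume that $U$ is maximal. Write $L=\core_G(U)$.

Let $\Delta$ be a set of representatives of the $\norm GH$-orbits on $\HH(L)$. Since $\norm UH=\norm GH$, Proposition \ref{down} and Lemma \ref{cliff}(a) give disjoint unions
$$\HH(G)=\bigcup_{\varphi\in\Delta}\HH(G\mid\varphi)\qquad\text{and}\qquad\HH(U)=\bigcup_{\varphi\in\Delta}\HH(U\mid\varphi)\,.$$
It suffices to find, for each $\varphi\in\Delta$, a bijection $\HH(G\mid\varphi)\to\HH(U\mid\varphi)$ satisfying (a) and (c). Indeed, let $N\nor G$ with $N\le U$. Then $N\le L$, and $\varphi$ lies over some $\delta\in\HH(N)$. By Lemma \ref{cliff}(a), the $H$-invariant irreducible constituents of both $\chi_N$ and $(\chi^*)_N$ are the $\norm GH$-conjugates of $\delta$. So (b) will follow.

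Fix $\varphi\in\Delta$ and put $T=G_\varphi$.

Suppose first that $T<G$. We have $H\le T$ and $\norm TH\le T\cap U$, and each hypothesis in (c) is inherited by $(T,T\cap U)$. By induction, and by (b) applied to $L$, there is a bijection $\eta\mapsto\eta^*$ from $\HH(T\mid\varphi)$ onto $\HH(T\cap U\mid\varphi)$ satisfying (a) and (c). By Corollary \ref{cons}(a), the rule $\eta^G\mapsto(\eta^*)^U$ defines a bijection $\HH(G\mid\varphi)\to\HH(U\mid\varphi)$. We have
$$\frac{\eta^G(1)}{(\eta^*)^U(1)}=\frac{\eta(1)}{\eta^*(1)}\cdot\frac{|G:U|}{|T:T\cap U|}\,.$$
The first factor is an integer dividing $|T:T\cap U|$, and the second is an integer by Lemma \ref{index}. So the product is an integer dividing $|G:U|$. Furthermore, $(\eta_{T\cap U})^U$ is a summand of $(\eta^G)_U$ by Mackey's formula. Hence $(\eta^*)^U$ lies under $\eta^G$ whenever $\eta^*$ lies under $\eta$.

Now suppose that $T=G$. By Corollary \ref{sharphead}, $\xi^\sharp\mapsto\xi$ is a bijection $\HH(G\mid\varphi)\to\HH(U\mid\varphi)$. Its degree ratio $\Psi(1)$ divides $|G:U|$. Under either hypothesis in (c), $\Psi$ has a linear constituent $\lambda$ by Proposition \ref{sharp}(c), and we use the map $\xi^\sharp\mapsto\lambda\xi$ instead. This is still a bijection onto $\HH(U\mid\varphi)$ by Corollary \ref{cons}(b), it has the same degree ratio, and $\lambda\xi$ is a constituent of $(\xi^\sharp)_U=\Psi\xi$.
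\end{proof}

If $H$ is self-normalizing and $U=NH$ with $N\nor G$, then all $H$-composition factors between $N$ and $U$ are covered. So $(\chi^*)_N$ is irreducible, by Proposition \ref{down} and Lemma \ref{factor}(a), and it is the unique $H$-invariant constituent of $\chi_N$. This recovers the remaining assertions of Theorem A of \cite{FGS}.

We now show that the hypothesis in (c) cannot be omitted.

\begin{example}\label{ex}
Let $E$ be the Heisenberg group of $V=\F_5^2$ and let $Z=\zent E$. The group $\SL_2(5)$ has a subgroup $A\cong\SL_2(3)$, which acts regularly on the nonzero vectors of $V$. Put $G=E\rtimes A$ and $U=Z\times A$. The Weil representation gives a character $\chi\in\Irr(G)$ of degree $5$ that is irreducible on $E$. Since $|\chi(a)|^2=|\cent Va|$ for $a\in A$, we have $[\chi_A,\chi_A]=(25+23)/24=2$. The character degrees of $A$ are $1$, $2$ and $3$. Hence $\chi_U$ is the sum of two irreducible characters, of degrees $2$ and $3$.

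Consider the formations of nilpotent groups, of $2$-groups and of $5$-nilpotent groups. As their projectors we may take $H=Z\times C_6$, $H=Q_8$ and $H=U$, respectively, and in each case $\norm GH\le U$. The linear constituent of $\chi_Z$ extends to $U$, and $\chi$ restricts irreducibly to $E$ and to $EQ_8$. So $\chi\in\HH(G)$ in all three cases, by Corollary \ref{crit} applied to the series $1<Z<E<EQ_8<G$. However, no irreducible constituent of $\chi_U$ has degree dividing $\chi(1)$. In the third case $\HH(U)$ consists of the linear characters of $U$, so $\chi_U$ has no $\FF$-head constituent at all.
\end{example}

\section{Theorems B and C}

\begin{proof}[Proof of Theorem B]
Write $M=\norm GH$. By Theorem A and Corollary \ref{cons}(d), we have $|\HH(G)|=|\Irr(M/H')|$. We apply this formula to $G/N$, using Proposition \ref{basic}(b) and Corollary \ref{cons}(c). It shows that the number of $\FF$-head characters of $G$ with $N$ in their kernel is $|\Irr(M/H'(M\cap N))|$. A proper quotient of a group has fewer irreducible characters than the group. So the two numbers agree if and only if $M\cap N\le H'$.
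\end{proof}

\begin{proof}[Proof of Theorem C]
Here $\FF=\mathfrak N$ and $H=C$. We begin with two congruences.

Let $C\le U\le G$, and let $\xi$ be a character of $U$. Then $\xi^G(z)$ is the sum of the values $\xi(gzg^{-1})$ over the cosets $Ug$ fixed by $z$. The $r$-group $R$ permutes these cosets without changing the summands, and $U$ is the only coset fixed by $C$. Therefore
\begin{equation}\label{cong}
\xi^G(z)\equiv\xi(z)\pmod{\mathfrak r}\,.
\end{equation}
Similarly, let $K\nor G$ and $\chi\in\Irr(G)$. Then $\chi(z)$ is the sum of the traces of $z$ on the $z$-stable homogeneous components for $K$ of a module affording $\chi$. Again $R$ permutes these components and preserves the traces. Hence, if $\chi(z)\notin\mathfrak r$, then $\chi_K$ has a $C$-invariant irreducible constituent.

We prove (a) by induction on $|G|$. If $G=C$, then $\chi(z)$ is a root of unity times $\chi(1)$, which is a power of $r$, and the result is clear. Otherwise, by Lemma \ref{chain}, there is a maximal subgroup $U\ge C$ such that $U/L$ is nilpotent, where $L=\core_G(U)$. Then $U=LC$. We use the notation of Section 5.

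Suppose that $\chi\in\HH(G)$ or that $\chi(z)\notin\mathfrak r$. We must show that both conditions hold. In either case $\chi_K$ has a $C$-invariant irreducible constituent $\theta$. Let $\varphi$ be the $C$-invariant constituent of $\theta_L$. Since $U=LC$ is maximal, $G_\varphi$ is $U$ or $G$. In the first case $\chi=\xi^G$ for some $\xi\in\Irr(U\mid\varphi)$. In the second, $\theta$ is the character of Proposition \ref{sharp}, by the uniqueness in Theorem \ref{key}, and so $\chi=\xi^\sharp$ for some $\xi\in\Irr(U\mid\varphi)$.

If either $\chi$ or $\xi$ is a head character, then $\varphi\in\HH(L)$ by Proposition \ref{down} and $(\dagger)$. Corollaries \ref{cons}(a) and \ref{sharphead} then show that $\chi\in\HH(G)$ if and only if $\xi\in\HH(U)$.

Also, $\chi(z)\notin\mathfrak r$ if and only if $\xi(z)\notin\mathfrak r$. In the first case this is \eqref{cong}. In the second, $\chi(z)=\Psi(z)\xi(z)$, and $\Psi(z)\notin\mathfrak r$ because either $\Psi=1$ or
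$$|\Psi(z)|^2=|\cent Vz|\equiv|\cent VC|=1\pmod r\,.$$
By induction, the two conditions are equivalent for $\xi$. Hence they are equivalent for $\chi$, and (a) is proved.

Finally, let $C\le U\le G$. If $\chi\in\HH(G)$, then $\chi(z)\notin\mathfrak r$. So $\gamma(z)\notin\mathfrak r$ for some irreducible constituent $\gamma$ of $\chi_U$, and $\gamma\in\HH(U)$ by (a). If $\gamma\in\HH(U)$, then $\gamma^G(z)\notin\mathfrak r$ by \eqref{cong}, and the same argument gives a head constituent of $\gamma^G$. This proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Arranz, Above Isaacs' head characters, arXiv:2602.12849.

\bibitem{Da} E. C. Dade, Characters of groups with normal extraspecial subgroups, \emph{Math. Z.} \textbf{152} (1976), 1--31.

\bibitem{DH} K. Doerk and T. Hawkes, \emph{Finite Soluble Groups}, de Gruyter, Berlin, 1992.

\bibitem{FGS} M. J. Felipe, I. Gilabert and L. Sanus, On a character correspondence associated to $\mathfrak F$-projectors, arXiv:2503.03737.

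\bibitem{Ge} P. G\'erardin, Weil representations associated to finite fields, \emph{J. Algebra} \textbf{46} (1977), 54--101.

\bibitem{Ho} E. Hou, Character nonvanishing under coprime actions, arXiv:2609.16227.

\bibitem{I73} I. M. Isaacs, Characters of solvable and symplectic groups, \emph{Amer. J. Math.} \textbf{95} (1973), 594--635.

\bibitem{I74} I. M. Isaacs, Lifting Brauer characters of $p$-solvable groups, \emph{Pacific J. Math.} \textbf{53} (1974), 171--188.

\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{I82} I. M. Isaacs, Character correspondences in solvable groups, \emph{Adv. Math.} \textbf{43} (1982), 284--306.

\bibitem{I84} I. M. Isaacs, Characters of $\pi$-separable groups, \emph{J. Algebra} \textbf{86} (1984), 98--128.

\bibitem{I22} I. M. Isaacs, Carter subgroups, characters and composition series, \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{9} (2022), 470--498.

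\bibitem{N03} G. Navarro, Number of Sylow subgroups in $p$-solvable groups, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 3019--3020.

\bibitem{N22} G. Navarro, A McKay bijection for projectors, \emph{Rev. Mat. Iberoam.} \textbf{38} (2022), 1013--1028.

\bibitem{N25} G. Navarro, The fields of values of the Isaacs' head characters, arXiv:2504.17301.

\bibitem{Ri} N. Rizo, Divisibility of degrees in McKay correspondences, \emph{Arch. Math.} \textbf{112} (2019), 5--11.

\bibitem{Ro} P. Roquette, Realisierung von Darstellungen endlicher nilpotenter Gruppen, \emph{Arch. Math.} \textbf{9} (1958), 241--250.

\bibitem{T} A. Turull, Degree divisibility in character correspondences, \emph{J. Algebra} \textbf{307} (2007), 300--305.

\end{thebibliography}

\end{document}
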